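# The maximum spread of a symmetric matrix with entries in an interval: a proof of the Fallat–Xing conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhan asked for the largest possible spread of an $n\times n$ real symmetric matrix with entries in a given interval, and for the matrices attaining it. Fallat and Xing conjectured that the maximum is attained at a matrix of rank two. We prove the conjecture for every order and every interval, and determine all extremal matrices. The proof is not computer-assisted.

## 1. Introduction

The *spread* of a real symmetric matrix is $s(A)=\lambda_{\max}(A)-\lambda_{\min}(A)$. Let $S_n[a,b]$ be the set of $n\times n$ real symmetric matrices with entries in $[a,b]$, where $a<b$. Zhan [7, Problem 2] asked for the maximum spread on $S_n[a,b]$ and for all maximizers.

After scaling, and negating if necessary, the interval is $[a,1]$ with $-1\le a<1$. Write $J$ for an all-ones matrix. Fallat and Xing [4] conjectured that the maximum is attained at a matrix of rank two. They showed that the best such matrix is
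$$
A_k=\begin{pmatrix}aJ_k&J_{k,n-k}\\ J_{n-k,k}&J_{n-k}\end{pmatrix},
\qquad k\text{ an integer nearest to }\frac n{3+a}.
$$

### Previous results

- Zhan [7] solved the case $a=-1$, including the extremal matrices.
- Biborski [1] proved that every entry of a maximizer is an endpoint of the interval, and settled $S_3[0,1]$.
- Breen, Riasanovsky, Tait and Urschel [2] gave a computer-assisted proof that $s(A)\le 2n/\sqrt3$ on $S_n[0,1]$. Lu and Urschel [6] extended this bound to nonsymmetric matrices with entries in $[0,1]$.
- Calkin, Corless, Gonzalez-Vega, Sendra and Sendra [3] verified the conjecture by computer for $n\le7$, and for $n=8$ when $a=0$. They also observed that [2] settles the case $a=0$, $3\mid n$.

To my knowledge all other cases were open, and for $a\notin\{-1,0\}$ even the asymptotic value of the maximum was unknown.

### The new result

**Theorem.** *Let $n\ge2$ and $-1<a<1$. Every $A\in S_n[a,1]$ satisfies*
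$$
s(A)^2\le \frac{4n^2}{3+a}-(1-a)(3+a)\operatorname{dist}\Big(\frac n{3+a},\mathbb Z\Big)^2 .
$$
*Equality holds if and only if $A$ is permutation similar to $A_k$, where $k$ is an integer nearest to $n/(3+a)$.*

Together with Zhan's case $a=-1$, this solves his problem completely.

Approximating by step functions in $L^2$ shows that every symmetric measurable kernel $[0,1]^2\to[a,1]$ has spread at most $2/\sqrt{3+a}$, which is sharp. For $a=0$ this gives a computer-free proof of the graphon bound $2/\sqrt3$ of [2].

### Method

We start from the key idea of [2], which builds on Gregory, Hershkowitz and Kirkland [5]. If $x,y$ are the extreme eigenvectors of a maximizer, then its entries are determined by the signs of $x_ix_j-y_iy_j$, and this forces a structure made of two threshold graphs. As in [2], we first solve a scale-invariant problem and then remove exceptional vertices.

The new ingredient is an explicit inequality for the least eigenvalue (Section 3), which replaces the graphon averaging and interval arithmetic of [2]. Its remainder term is strong enough to handle the rounding of $n/(3+a)$ for every $n$.

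### Notation

Throughout,
$$
t=1-a\in(0,2),\qquad c=2-t,\qquad q=\sqrt{4-t}\in(\sqrt2,2),\qquad \sigma_*=n/q .
$$
Thus $c=1+a=q^2-2$. For $0\le j\le n$ we have $s(A_j)^2=F(j)$, where
$$
F(j)=(n-tj)^2+4tj(n-j)=4\sigma_*^2-t(qj-\sigma_*)^2 .
$$
The bound in the theorem is $F_*=\max_{j\in\mathbb Z}F(j)$. Note that $F_*\ge F(1)>n^2$.

A *pattern* is a symmetric $0$–$1$ matrix $B$, viewed as a graph. A *loop* is a vertex $i$ with $B_{ii}=1$. Let $m(B)$ be the number of ones in $B$, and let $\rho(B)\le\sqrt{m(B)}$ be its spectral radius.

When $A=J-tB$, we write $\mu$ and $-w$ for the largest and least eigenvalues of $A$, and put
$$
\kappa=\mu/t,\qquad \lambda=w/t,\qquad s=\mu+w .
$$
Finally, $z_+=\max(z,0)$.

## 2. Comparison with matrices of rank two

For real $j$ put
$$
U_j=j^2-(n+w)(j-\lambda),\qquad V_j=(n-\mu)(\kappa+j)-j^2 .
$$
Expanding gives $t(U_j+V_j)=s(n-\mu+w-tj)$ and
$$
s^2-F(j)=2t(U_j-V_j)-\frac{t^2(U_j+V_j)^2}{s^2}. \tag{1}
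$$
In the next two lemmas we assume $\mu,w>0$.

**Lemma 1.** *If $B=J_k\oplus J_l\oplus0$ with $k\ge l\ge1$, where the zero block may be empty, then $s^2<F_*$.*

*Proof.* The eigenvalue equation for $\mu$ gives
$$
n-\mu=\frac{k^2}{\kappa+k}+\frac{l^2}{\kappa+l}.
$$
If $k=l$, then $\lambda=k$ and $U_k=V_k=k^2$, so (1) applies.

If $k>l$, interlacing and the eigenvalue equation give $l<\lambda<k$ and
$$
n+w=\frac{k^2}{k-\lambda}-\frac{l^2}{\lambda-l}.
$$
Hence $U_k,V_k,U_l,V_l$ are positive and
$$
\frac{U_k}{V_k}=\frac{(k-\lambda)(\kappa+l)}{(\lambda-l)(\kappa+k)}=\frac{V_l}{U_l}.
$$
So $U_j\le V_j$ for some $j\in\{k,l\}$, and (1) applies again. ∎

Define
$$
C_1=\begin{pmatrix}1&1&0\\1&0&0\\0&0&0\end{pmatrix},\qquad
C_2=\begin{pmatrix}1&0&0\\0&1&0\\0&0&0\end{pmatrix},\qquad
C_3=\begin{pmatrix}1&0&0\\0&1&1\\0&1&0\end{pmatrix}.
$$
Let $H(k,e,r)$ be the blow-up of $C_3$ with classes of sizes $k\ge0$, $e\ge1$ and $r\ge1$.

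**Lemma 2.** *If $t\ge1$ and $B=H(k,e,r)$, then $s^2<F_*$.*

*Proof.* Here $a\le0$. The $3\times3$ quotient matrix of $A$ has characteristic polynomial $z^3-\tau z^2-\pi z+tkr\,\xi_0$, where
$$
\tau=r+a(k+e),\qquad \pi=t(kr+cke-aer)\ge tkr,\qquad \xi_0=tce .
$$
Its roots are $\mu$, $-w$ and $\xi=tkr\,\xi_0/(\mu w)\ge0$. Therefore
$$
\mu w=\pi+\xi(\tau-\xi),\qquad s^2=\tau^2+4\pi+2\tau\xi-3\xi^2 .
$$

Suppose $\tau\ge0$. Comparison with the convex combination $cF(k)-aF(k+e)$ gives
$$
s^2-\big(cF(k)-aF(k+e)\big)=2\tau(\xi-\xi_0)-3\xi^2-t^2ce^2 .
$$
This is negative if $\tau\le\xi$. If $\tau>\xi$, then $\mu w\ge tkr$, so $\xi\le\xi_0$ and it is again negative.

Suppose $\tau<0$. Then $r<k+e$, and
$$
s^2\le\tau^2+4\pi=F(r)-tc\big((k-e)^2+4er-r^2\big).
$$
The last bracket is positive. This is clear for $r<4e$, and otherwise follows from $k-e>r-2e>0$. ∎

**Lemma 3.** *The middle eigenvalue of $J-tC_1$ is at least $t/2$. That of $J-tC_2$ is at most $-t/(3-t/2)$. For $t\le1$, that of $J-tC_3$ is at least $2t/5$. In each case its square is at least $t^2(3+t)/27$.*

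*Proof.* The matrix $J-tC_1$ has determinant $-t^2$ and a positive diagonal entry, so it has two positive eigenvalues. Its inverse is
$$
\frac1t\begin{pmatrix}0&-1&1\\-1&1&0\\1&0&-a\end{pmatrix},
$$
whose absolute row sums are at most $2/t$.

The eigenvalues of $J-tC_2$ are $-t$, $-t/\nu$ and $\nu$, where $\nu\in[1,3-t/2]$ is the positive root of $z^2-(3-t)z-t$.

The characteristic polynomial of $J-tC_3$ is $z^3-(3-2t)z^2-2tz+t^2(2-t)$. At $z=2t/5$ it equals $t^2(0.72-0.616t)>0$. The largest root is at least $1$, so the middle root exceeds $2t/5$.

All three bounds have modulus at least $t/(3-t/2)$, and $(3-t/2)^{-2}\ge(3+t)/27$. ∎

## 3. An inequality for the least eigenvalue

Define the following increasing function of $\lambda>0$:
$$
m_0(\lambda)=2\lambda^2-\frac{(\sigma_*-2\lambda)_+^2}{c}.
$$
We show that $m(B)\ge m_0(\lambda)$, with a remainder term. We first isolate the algebra.

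**Lemma 4.** *Let $h>1$ and $z\ge0$. Put*
$$
b=h-1,\quad T=b+c,\quad L=2q-1+\frac{qcz-1}{h},\quad S=T-L,\quad \Lambda=L-1+\frac1{T+1}.
$$
*If $S\ge0$, then $\Lambda>0$ and*
$$
W:=h^2(T^2-L^2)-T(T+2)(b^2-2-cz^2)\ \ge\ -\frac12\Big(\frac{hS\Lambda}{T}\Big)^2 .
$$

*Proof.* Put $Q=b-q$, $Z=z-1$, $Q'=Q\big(1+\frac{2-q}T\big)$ and $g=hS/T\ge0$. Substituting $c=q^2-2$ gives
$$
W=-(2-q)^2Q^2+2c(b+2q-2)QZ+cb(b+2q^2-2)Z^2,
$$
$$
g=Q'-\frac{qcZ}{T},\qquad \Lambda=2(q-1)+\frac ch\Big(qz-\frac1{T+1}\Big).
$$
In particular $\Lambda\ge2(q-1)-c/(1+c)>0$. We also use the identity $(2-q)^2+c=2(q-1)^2$.

*Case 1: $Q<0$.* Since $g\ge0$, we have $qcZ\le Q(b+q^2-q)$. Hence $cQZ\ge(q-1)Q^2$, and
$$
W\ge\big(4(q-1)^2-(2-q)^2\big)Q^2\ge0 .
$$

*Case 2: $Q\ge0$ and $Z\ge0$.* Here $T\ge q$ and $g^2\ge2gQ-Q^2\ge Q^2-2qcQZ/T$. Therefore
$$
W+(2-q)^2g^2\ge2cQZ\big(b+2q-2-(2-q)^2q/T\big)\ge0 .
$$
This suffices, because $(2-q)^2\le2(q-1)^2\le\Lambda^2/2$.

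*Case 3: $Q\ge0$ and $Z<0$.* Minimize the quadratic $W$ over all real $Z$, using
$$
(b+2q-2)^2=b(b+2q^2-2)+2(q-1)^2(2-b).
$$
This gives
$$
W\ge-2(q-1)^2Q^2\Big(1+\frac{c(2-b)}{b(b+2q^2-2)}\Big)\ge-2(q-1)^2Q'^2 .
$$
The last step uses $c/b\le2$, $2-b\le2-q$ and $b+2q^2-2\ge T$.

It remains to show that $g\Lambda\ge2(q-1)Q'$. This is immediate if $qz\ge1/(T+1)$. Otherwise $|Z|\ge T/(T+1)\ge S/(T+1)$. Since $2q(q-1)>1$, we then have
$$
g\Lambda\ge2(q-1)Q'+\frac cT\Big(2q(q-1)|Z|-\frac S{T+1}\Big)\ge2(q-1)Q' . \qquad ∎
$$

### Coherent eigenvectors

Let $A=J-tB$ have least eigenvalue $-t\lambda<0$, with eigenvector $y$. Call $y$ *coherent* if $y_iy_j>0$ whenever $B_{ij}=1$.

Suppose that $y$ is coherent and $\sum y_i\ne0$. Normalize it so that $\sum y_i=w$. Then
$$
By=\lambda(y+\mathbf1). \tag{2}
$$
By coherence and (2), no $y_i$ vanishes. So $B=B_1\oplus B_2$, on the sets $P=\{i:y_i>0\}$ and $N=\{i:y_i<0\}$.

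Write $m_i=m(B_i)$, $d=B_2\mathbf1$ and $v=-y|_N$. Then $B_2v=\lambda(v-\mathbf1)$, so $v\ge\mathbf1$ and $\rho(B_2)<\lambda$. Put
$$
S_1=\sum_P(y_i+1),\qquad S=\sum_N(v_i-1),\qquad\text{so that}\quad S_1=n+w+S .
$$

Let $\rho=\rho(B_1)$, and let $\zeta\ge0$ be a Perron vector of $B_1$ with $\sum\zeta_i=\rho$. Its entries are at most $1$, because $\rho\zeta_i\le\sum_j\zeta_j$. Pairing (2) with $\zeta$ gives $\rho>\lambda$ and
$$
S_1\ge\sum_P\zeta_i(y_i+1)=f(\rho),\qquad\text{where } f(z)=\frac{z^2}{z-\lambda}.
$$

Set $n'=\max(n,2q\lambda)$. The function $f$ decreases from $\infty$ to $4\lambda$ on $(\lambda,2\lambda]$, and $2q+t>4$. Hence there is a unique $k_0\in(\lambda,2\lambda)$ with
$$
f(k_0)=n'+w+S\ \ge S_1 .
$$
It satisfies $k_0\le\rho\le|P|$. Define
$$
L=n'-k_0,\qquad T=L+S=\lambda\Big(\frac{\lambda}{k_0-\lambda}+1-t\Big),\qquad u=\frac\lambda T .
$$
Since $L\ge|N|$, we have $T\ge\sum_Nv_i$. Thus the numbers
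$$
p_i=\frac{(B_2v)_i}{T}=u(v_i-1)\qquad(i\in N)
$$
lie in $[0,1]$. Summing over ordered pairs in $N$, define
$$
\Delta=\sum_{B_{ij}=1}(1-p_i)(1-p_j)+\sum_{B_{ij}=0}p_ip_j\ \ge0 .
$$

**Proposition 5.** *With this notation,*
$$
m(B)-m_0(\lambda)\ \ge\ (m_1-k_0^2)+\frac{\Delta}{2(1+2u)} .
$$
*Both terms on the right are nonnegative.*

*Proof.* We have $\sum p_i=uS$ and $d\cdot v=\lambda S$. Hence
$$
\Delta=m_2-2\,d\cdot p+\Big(\sum p_i\Big)^2=(1+2u)m_2-u^2(T^2-L^2). \tag{3}
$$
Put $\Theta=\sum p_i(1-p_i)$. Termwise comparison gives $\Theta^2\le\Delta$. Also
$$
\lambda\sum(v_i-1)^2=(v-\mathbf1)^{\mathsf T}B_2(v-\mathbf1)+d\cdot(v-\mathbf1)\le S^2+\lambda S-m_2 .
$$
Since $v_i\le1+T/\lambda$, we have $m_2\ge\lambda^2S/(T+\lambda)$. It follows that
$$
\Theta\ge\frac{\lambda}{T^2}\big(S(L-\lambda)+m_2\big)\ge\frac{\lambda S}{T^2}\Big(L-\lambda+\frac{\lambda^2}{T+\lambda}\Big). \tag{4}
$$

The rest of the calculation is homogeneous. Divide $n',k_0,L,S,T,\Theta$ by $\lambda$, and divide $m_0,m_2,\Delta$ by $\lambda^2$. Write $k_0=1+1/h$ and $n'=2q+qcz/h$, with $h>1$ and $z\ge0$. Then $T,L,S$ are as in Lemma 4, and
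$$
h^2(m_0-k_0^2)=(h-1)^2-2-cz^2 .
$$
By (3), Lemma 4 and (4),
$$
(1+2u)(k_0^2+m_2-m_0)=\Delta+\frac{W}{h^2T^2}\ge\Delta-\frac{\Theta^2}2\ge\frac\Delta2 .
$$
This is the asserted inequality. In the original units, $m_1\ge\rho^2\ge k_0^2$. ∎

**Corollary 6.** *Every pattern with $\lambda>0$ satisfies $m(B)\ge m_0(\lambda)$. If $B_{ij}=1$ and $y_iy_j\le0$ for some $i\ne j$, then $m(B)\ge m_0(\lambda)+2$.*

*Proof.* Use induction on $m(B)$. If $B_{ij}=1$ and $y_iy_j\le0$, replace $B_{ij}$ and $B_{ji}$ by $0$. By the Rayleigh principle, $\lambda$ does not decrease. Both assertions then follow by induction, since $m_0$ is increasing.

If $y$ is coherent and $\sum y_i\ne0$, apply Proposition 5. If $y$ is coherent and $\sum y_i=0$, then $By=\lambda y$. The positive and negative parts of $y$ are then both $\lambda$-eigenvectors of $B$, so $m(B)\ge2\lambda^2$. ∎

## 4. The structure of a maximizer

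From now on $A$ maximizes the spread on $S_n[a,1]$. Then $s^2\ge F_*>n^2$, so its extreme eigenvalues satisfy $\mu>0>-w$. Let $x,y$ be corresponding unit eigenvectors, with signs chosen so that $X=\sum x_i$ and $Y=\sum y_i$ are nonnegative. Put $M_{ij}=x_ix_j-y_iy_j$.

### The sign rule

We follow [2, Lemma 2.1]. Since $s=\sum A_{ij}M_{ij}$ is maximal, $A_{ij}=1$ when $M_{ij}>0$, and $A_{ij}=a$ when $M_{ij}<0$.

Suppose $M_{ij}=0$. Changing $A_{ij}=A_{ji}$ gives another maximizer $A'$ with the same extreme eigenvectors $x,y$. These are then eigenvectors of $A'-A$ with a common eigenvalue. The nonzero eigenvalues of $A'-A$ are simple, so this eigenvalue is zero, and $x_i=y_i=x_j=y_j=0$. Thus row $i$ of $M$ vanishes. Repeating the argument along that row gives $x=0$, which is absurd.

Consequently $A=J-tB$, where $B_{ij}=1$ exactly when $M_{ij}<0$. Moreover, $(x,y)$ maximizes
$$
\sum_{i,j}\max(M_{ij},aM_{ij})=\frac t2\sum_{i,j}|M_{ij}|+\frac c2(X^2-Y^2)
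$$
over all pairs of unit vectors.

Exchanging $x$ and $y$ shows that $X\ge Y$. Negating $(x_i,y_i)$ leaves $\sum|M_{ij}|$ unchanged and adds $4(x_i^2-y_i^2-x_iX+y_iY)$ to $X^2-Y^2$. So no vertex has $x_i<-|y_i|$. The vertices therefore split into
$$
K_+=\{i:y_i>|x_i|\},\qquad K_-=\{i:y_i<-|x_i|\},\qquad I=\{i:x_i>|y_i|\}.
$$
The same sign change shows that $X>0$ if $I\neq\emptyset$.

The pattern $B$ equals $1$ on $K_+\times K_+$ and on $K_-\times K_-$. It equals $0$ on $K_+\times K_-$ and on $I\times I$. A vertex $i\in K_\pm$ is adjacent to $j\in I$ exactly when $x_i/|y_i|<\pm y_j/x_j$. Hence the neighbourhoods of the vertices in each of $K_+$ and $K_-$ are nested.

If no loop is adjacent to a vertex of $I$, Lemma 1 shows that $A$ is permutation similar to some $A_j$. Then $F(j)=F_*$, as the theorem asserts. So it remains to derive a contradiction from the following.

**Assumption.** $B$ contains $G=\begin{pmatrix}1&1\\1&0\end{pmatrix}$ as a principal submatrix.

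### The cost of rounding

Write $\sigma=s/2$, $m=m(B)$ and $\varepsilon=m-m_0(\lambda)\ge0$. Let $R$ be the sum of the squares of the other $n-2$ eigenvalues of $A$. The identity $\operatorname{tr}A^2=n^2-tcm=\mu^2+w^2+R$ can be written as
$$
q^2(\sigma_*^2-\sigma^2)=t\big[(\sigma-2\lambda)^2+c(m-2\lambda^2)\big]+R. \tag{5}
$$
Since $s^2\ge F(j)$ for every integer $j$,
$$
\sigma_*^2-\sigma^2\le\frac t4\min_{j\in\mathbb Z}(qj-\sigma_*)^2\le\frac{tq^2}{16}\le\frac14 . \tag{6}
$$

Let $\Phi(z)=q^2z^2+t(z-2\lambda)_+^2$. By (5), $tc\varepsilon+R\le\Phi(\sigma_*)-\Phi(\sigma)$. In particular $\sigma\le\sigma_*$.

Put $\theta=(1-2\lambda/\sigma_*)_+\le1$. On $[\sigma,\sigma_*]$ we have $\Phi'(z)\le2z(q^2+t\theta)$. Thus (6) gives
$$
c\varepsilon+\frac Rt\le\Big(1-\frac t4\Big)\Big(1-\frac{(1-\theta)t}4\Big). \tag{7}
$$

**Lemma 7.** *The vector $y$ is coherent and takes both signs.*

*Proof.* We first show that $\varepsilon<2$. For $t\le3/2$ this is immediate from (7). Let $t>3/2$.

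Suppose $J-2B$ has rank at most two. Take a loop $i$ adjacent to some $j\in I$. Rows $i$ and $j$ of $J-2B$ are independent, and any $\pm1$ vector in their span equals one of them up to sign. So each row of $B$ is one of $B_i$, $B_j$, $\mathbf1-B_i$, $\mathbf1-B_j$, where subscripts here denote rows. The last would belong to a non-loop adjacent to $j$, which is impossible. Therefore $B=H(k,e,r)$, contrary to Lemma 2.

Hence $J-2B$ has a nonsingular $3\times3$ submatrix. Every nonsingular $3\times3$ matrix with entries $\pm1$ has singular values $2,2,1$. Since $A=\frac t2(J-2B)+\frac c2J$, the corresponding submatrix of $A$ has least singular value at least $t/2-3c/2=2t-3$. So $R\ge(2t-3)^2$. But
$$
2c+\frac{(2t-3)^2}{t}-\Big(1-\frac t4\Big)=\frac{9(2-t)^2}{4t}>0,
$$
and (7) gives $\varepsilon<2$.

Loops have $y_i\ne0$, so Corollary 6 now shows that $y$ is coherent.

Suppose $y\ge0$, and normalize it as in (2). Then $B$ has no zero row, and $\lambda(y_i+1)\le w$. Hence $t>1$ and $y_i\le1$. It follows that $y^{\mathsf T}By=\lambda\sum y_i(y_i+1)\ge2\lambda\|y\|^2$, so $m\ge4\lambda^2$. Together with $m<2\lambda^2+2$, this gives $m\le3$. Thus $B=G=H(0,1,1)$, contrary to Lemma 2. Since $Y\ge0$, the vector $y$ takes both signs. ∎

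**Lemma 8.** $R\ge t^2(3+t)/27$.

*Proof.* By interlacing, $R$ is at least the square of the middle eigenvalue of any $3\times3$ principal submatrix of $A$. By Lemma 3, we may assume that $B$ contains neither $C_1$ nor $C_2$.

Take a loop $i$ with a neighbour in $I$. As $C_1$ is absent, $i$ is adjacent to all of $I$. By Lemma 7, the opposite class of loops is nonempty and has no neighbour in $I$. As $C_2$ is absent, every loop in the class of $i$ is adjacent to all of $I$.

Thus $B=H(k,e,r)$ with $k\ge1$. Lemma 2 gives $t<1$, and Lemma 3 applies to $C_3$. ∎

Since $q^4/16=c/2+t^2/16$ and $R/t>t^2/16$, equations (5) and (6) give
$$
(\sigma-2\lambda)^2<c\big(2\lambda^2+\tfrac12-m\big),\qquad\text{and so}\qquad m<2\lambda^2+\tfrac12 . \tag{8}
$$

Because $m\ge3$, this implies $\lambda^2>5/4$. The pattern $B$ has an eigenvalue at least $\lambda$. Since it contains $G$, it also has one at most $(1-\sqrt5)/2$. Therefore $m\ge\lambda^2+0.38$, and
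$$
m-\tfrac12\ge0.95(m-0.38)\ge0.95\lambda^2 .
$$
Now (8) gives $\sigma\le(2+\sqrt{2.1})\lambda$, and (6) gives $\sigma_*^2\le12.1\lambda^2$. Thus $\sigma_*\le3.5\lambda$ and $\theta\le3/7$. We obtain
$$
n+w\le(3.5q+4-q^2)\lambda<7.07\lambda,\qquad c\varepsilon+\frac Rt\le\Big(1-\frac t4\Big)\Big(1-\frac t7\Big). \tag{9}
$$
The last product equals $c/2+t(3+t)/28$. By Lemma 8,
$$
\varepsilon<\tfrac12 . \tag{10}
$$

## 5. One component is a clique

By coherence, $B$ splits along the positive and negative supports of $y$. Let $C$ be a nonzero part, with its isolated vertices deleted. Its loops form a clique, its non-loops are independent, and by nestedness some loop is adjacent to every vertex of $C$.

Put $\delta(C)=m(C)-\rho(C)^2$, the sum of the squares of the remaining eigenvalues of $C$. We claim that one of the following holds:

- $C$ is an all-ones matrix, and $\delta(C)=0$;
- $C=G$, and $\delta(C)>0.38$;
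- $\delta(C)>1/2$.

Indeed, outside the first two cases $C$ contains one of
$$
\begin{pmatrix}1&1&1\\1&0&0\\1&0&0\end{pmatrix},\qquad
\begin{pmatrix}1&1&1\\1&1&0\\1&0&0\end{pmatrix},\qquad
\begin{pmatrix}1&1&1\\1&1&1\\1&1&0\end{pmatrix}.
$$
Each has least eigenvalue at most $1-\sqrt3$, whose square exceeds $1/2$.

Suppose $Y=0$. Then both parts have spectral radius $\lambda$, and by (8) their values of $\delta$ sum to less than $1/2$. By the Assumption, one part is $G$ and the other is an all-ones matrix. This is impossible, since $\rho(G)$ is irrational.

Hence $Y>0$. Rescale $y$ as in (2), and adopt the notation of Section 3. Proposition 5 and (10) give
$$
m_1-k_0^2<\tfrac12,\qquad \Delta<1+2u. \tag{11}
$$
By (2), $B_1$ has no isolated vertex. Since $k_0\le\rho(B_1)$, it is either an all-ones matrix or $G$.

Suppose $B_1=G$. Then $1<\lambda<\rho(G)<1.62$. Since $\rho(B_2)<\lambda$, the matrix $B_2$ has at most one nonzero entry, so $S\le1/(\lambda-1)$. Solving (2) gives
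$$
S_1=\frac{2+3\lambda}{1+\lambda-\lambda^2}.
$$

- If $\lambda\ge1.4$, then $S_1>14$. But (9) gives $S_1=n+w+S<7.07\cdot1.62+2.5<14$.
- If $\lambda<1.4$, then
$$
(2+3\lambda)(\sqrt{2.5}-\lambda)-2.5(1+\lambda-\lambda^2)\ge0.66+0.24\lambda-0.5\lambda^2>0 .
$$
So $f(k_0)\ge S_1>f(\sqrt{2.5})$, and $k_0^2<2.5$. This contradicts (11).

Therefore $B_1=J_k$ for an integer $k>\lambda$.

## 6. Removing the other component

By the Assumption, $B_2$ contains $G$, so $\lambda>\rho(G)>1.6$. We use the following notation.

- $K=K_-$ is the set of loops of $B_2$, and $l=|K|<\lambda$.
- $I'$ is the set of non-isolated non-loops of $B_2$, and $r=|I'|\ge1$.
- $\Omega=K\cup I'$, and $n_0$ is the number of isolated vertices.
- $E=\sum_{j\in I'}d_j$ is the number of edges between $K$ and $I'$.
- $o\in K$ is a vertex adjacent to all of $\Omega$.
- $e=k-\lambda$ and $h=\lambda/e$.

Then $m=k^2+l^2+2E$, and $y=h$ on $P$. The vector $v$ is largest at $o$. From $\lambda(v_o-1)=\sum_\Omega v_i=kh-w-n_0$ we get
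$$
n_0=\lambda(h+c-v_o). \tag{12}
$$

**Lemma 9.** *$E^2<\lambda^2+2$. In particular, $E\le k$.*

*Proof.* By (8), $k_0\le k<\sqrt2\lambda$. Hence $T\ge\sqrt2\lambda$ and $u\le1/\sqrt2$.

Let $\sum'$ denote summation over the $E$ edges $ij$ with $i\in K$ and $j\in I'$. Put
$$
\alpha=\sum_K(1-p_i),\qquad \beta=\sum_{I'}p_j,\qquad \chi={\sum}'(1-p_i)(1-p_j),\qquad \beta_1=\sqrt{\beta^2+2\chi}.
$$
By the definition of $\Delta$, we have $\alpha^2+\beta_1^2\le\Delta<1+\sqrt2$. Thus $\beta\le\beta_1<\lambda$, which gives $\chi\le\lambda(\beta_1-\beta)$.

Since $v_i/T=(p_i+u)/\lambda$, we have $\lambda\beta=\sum'(p_i+u)$. Therefore
$$
E(1+u)=\lambda\beta+{\sum}'(1-p_i)\le\lambda\beta+\chi+\alpha\beta\le\lambda\beta_1+\alpha\beta_1\le\sqrt{\Delta(\lambda^2+\Delta)},
$$
where the last step is the Cauchy–Schwarz inequality. By (11), $\Delta<(1+u)^2$ and $\Delta<\sqrt2(1+u)$. The lemma follows. ∎

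**Lemma 10.** $v_o\le h$.

*Proof.* Suppose $v_o>h$. We use the identities
$$
\sum_\Omega v_i=\lambda(v_o-1),\qquad d\cdot v=\lambda^2(v_o-1)-\lambda|\Omega| . \tag{13}
$$

*Case 1: $|\Omega|\le k-1$.* If $e<1/2$, the first identity gives
$$
v_o\le\frac{\lambda}{\lambda-|\Omega|}\le\frac{\lambda}{1-e}<h .
$$
If $e\ge1/2$, the second identity and $d\cdot v\le m_2v_o$ give $(\lambda^2-m_2)v_o\le\lambda(k+\lambda-1)$. By (8),
$$
\lambda^2-m_2>k^2-\lambda^2-\tfrac12\ge e(k+\lambda-1).
$$
So again $v_o\le h$, a contradiction.

*Case 2: $|\Omega|=k$.* We first show that
$$
m\le2\lambda^2+2e. \tag{14}
$$
By (8), we may assume $e<1/4$. By (12), $n=2k+n_0<q^2k$, so $\sigma_*<qk$. Put $\omega=2\sqrt{(\sigma_*^2-\sigma^2)/t}$. By (6), $\omega\le1$ and $\omega\le qk-\sigma_*\le qk-\sigma$. By (5),
$$
c(m-2\lambda^2)\le\omega^2-(2\lambda-\sigma)^2\le2\omega(\omega+\sigma-2\lambda)\le2\omega(qk-2\lambda).
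$$
Since $qk-2\lambda=2e-(2-q)k\le2e-t/4\le ce$, this proves (14).

Next, $\sum_\Omega d_i(v_o-v_i)\ge\sum_\Omega(v_o-v_i)$. By (13), this says
$$
(\lambda^2-m_2+e)v_o\le\lambda(k+\lambda-1).
$$
By (14), the coefficient of $v_o$ is at least $e(k+\lambda-1)$. Thus $v_o\le h$, a contradiction.

*Case 3: $|\Omega|>k$.* Put
$$
\eta=\lambda-l>0,\qquad g=\eta+e=k-l,\qquad D=\eta-e,\qquad \gamma=\frac{g^2-1}4 .
$$
Here $g$ is a positive integer and $g+1\le r\le E$. So each $j\in I'$ has $d_j\le E-r+1\le E-g$.

Summing the eigenvalue equations over $K$ gives $\eta\sum_Kv_i=\lambda l+\sum_{I'}d_jv_j$. With (13), this yields
$$
\lambda\eta\,v_o=\lambda^2+\sum_{I'}(\eta+d_j)v_j .
$$
Since $\lambda<ev_o$, we have $v_j\le1+d_jv_o/\lambda<(e+d_j)v_o/\lambda$. Hence
$$
\lambda^2D<\sum_{I'}(\eta+d_j)(e+d_j)=re\eta+gE+\sum_{I'}d_j^2\le E(e\eta+E). \tag{15}
$$

On the other hand, (8) says that
$$
\lambda D>e\eta+\frac{D^2}2+E-\frac14=E+\gamma+\frac{D^2}4 . \tag{16}
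$$
In particular, $\lambda D^2/2\ge\lambda D-\lambda/2>E+\gamma-\lambda/2$. Multiply the first inequality in (16) by $\lambda$, insert this estimate, and compare with (15). We obtain
$$
(E-\lambda)(e\eta+E-1)>\gamma+\frac\lambda4 . \tag{17}
$$

Thus $E>\lambda$, and (16) gives $g>D>1$. It follows that
$$
g\ge2,\qquad E\ge3,\qquad \gamma\ge\tfrac34,\qquad e\eta=\frac{g^2-D^2}4<\gamma .
$$
Lemma 9 gives $\lambda>\sqrt7$ and $E-\lambda<2/(E+\lambda)<2/5$, and hence also $(E-\lambda)(E-1)<1$. So the left side of (17) is less than $\frac25\gamma+1$. This contradicts (17), because
$$
\tfrac35\gamma+\tfrac\lambda4>0.45+0.66>1. \qquad ∎
$$

Since $I\ne\emptyset$, we have $X>0$. Rescale $x$ so that $\sum x_i=\mu$. Then
$$
Bx=\kappa(\mathbf1-x).
$$
So $x=\kappa/(\kappa+k)$ on $P$, and $x=1$ on the isolated vertices.

**Lemma 11.** *$x\ge0$ on $\Omega$.*

*Proof.* We know that $x>0$ on $I'$. The eigenvalue equation then shows that $x_o$ is the least value of $x$ on $K$. Suppose $x_o=-b<0$. Then $x_i\le1+d_ib/\kappa$ on $\Omega$, so
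$$
\kappa(1+b)=\sum_\Omega x_i\le|\Omega|+\frac{m_2b}\kappa .
$$
By (8), $k^2+l^2<2\lambda^2$. With Lemma 9 this gives $|\Omega|\le l+E\le l+k<2\lambda$. Also $m_2<4\lambda^2$ by (8). Hence the displayed inequality forces $\kappa\le2\lambda<2k$. Therefore
$$
1<\frac1\kappa\sum_\Omega x_i\le t-\frac k{\kappa+k}<t-\frac13 ,
$$
and $t>4/3$.

By (12) and Lemma 10, there is an isolated vertex. Thus $B$ contains both $C_1$ and $C_2$. By Lemma 3 and interlacing, these contribute a positive and a negative eigenvalue to $R$, respectively. So
$$
\frac Rt\ge\frac t4+\frac{t(3+t)}{27}>\frac{133}{243}>\frac{34}{63}>\Big(1-\frac t4\Big)\Big(1-\frac t7\Big),
$$
which contradicts (9). ∎

### End of the proof

Restrict $x$, $v$ and $B_2$ to $\Omega$, and put
$$
\psi=B_2x=\kappa(\mathbf1-x),\qquad \Gamma=\sum_\Omega(1-x_i)=\frac1\kappa\sum_\Omega\psi_i .
$$
By Lemma 11, $\psi\ge0$ and $\psi_o>0$, so $\Gamma>0$. Our normalizations of $x$ and $y$ give
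$$
n-\mu=\frac{k^2}{\kappa+k}+\Gamma,\qquad n+w=\frac{k^2}{e}-S .
$$
In the notation of (1), these say that $V_k=(\kappa+k)\Gamma$ and $U_k=eS$.

By the symmetry of $B_2$,
$$
\psi\cdot v=\lambda\,x\cdot(v-\mathbf1)=\lambda S-\frac\lambda\kappa\,\psi\cdot(v-\mathbf1).
$$
Lemma 10 now gives $\lambda S\le\Gamma\big(\kappa h+\lambda(h-1)\big)$. Dividing by $h$, we get
$$
U_k=eS\le(\kappa+\lambda-e)\Gamma<(\kappa+k)\Gamma=V_k .
$$
By (1), $s^2<F(k)$. This contradicts the maximality of $A$.

So the Assumption is false. As shown in Section 4, every maximizer is then permutation similar to some $A_j$ with $F(j)=F_*$. Since $F(j)=F_*$ exactly when $j$ is an integer nearest to $n/q^2=n/(3+a)$, the theorem is proved. ∎
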